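# A short proof of the Gaussian large deviation bound for central values of Dirichlet L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin and Creighton proved a Gaussian upper bound for the number of even primitive characters modulo $q$ with $\log|L(\frac12,\chi)|>V$, where $V\sim\alpha\log\log q$ and $0<\alpha<1$. We give a short proof that uses only the functional equation, orthogonality of characters and Mertens' estimates. It needs no decomposition of the primes into blocks, no barrier events, no mollifier and no twisted moment formula. The resulting bound is uniform in $\alpha$.

## 1. Introduction

### Previous results

**Theorem A** (Arguin–Creighton [4, Theorem 1.1]). *Let $q\not\equiv 2 \pmod 4$ be large, and let $V\sim\alpha\log\log q$ with $0<\alpha<1$ fixed. Then*
$$\frac1{\varphi(q)}\#\{\chi \text{ even primitive mod } q:\ \log|L(\tfrac12,\chi)|>V\}\ll_\alpha\frac{e^{-V^2/\log\log q}}{\sqrt{\log\log q}} .$$

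For prime $q$ there is a matching lower bound [5]. Theorem A implies sharp upper bounds for the $2\beta$-th moments with $0<\beta<1$. Such bounds are due to Heath-Brown [10] when $1/\beta$ is an integer, and to Gao [7] for all these $\beta$ when $q$ is prime. The moment bounds and Markov's inequality give Theorem A without the factor $1/\sqrt{\log\log q}$.

The proof in [4] is the only proof of Theorem A that I know. It adapts the recursive scheme of Arguin, Bourgade and Radziwiłł [3], which Arguin and Bailey [1] had applied to large deviations of $\zeta$. The primes are cut into an unbounded number of blocks, and the partial sums over primes are confined between barriers. The indicator functions of these events are approximated by polynomials. A twisted mollified second moment is then derived from work of Iwaniec and Sarnak.

The recent related papers [2, 11] also use blocks and barriers, even though they take the Riemann hypothesis for the relevant $L$-function as an input. (For that input, [11] cites a recent announcement that I have not examined.) The present paper uses no information about zeros.

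### What is new

For $q\ge3$ put
$$\mathcal P=\{p\le q:\ p\nmid q\},\qquad \ell=\sum_{p\in\mathcal P}\frac1p .$$

**Theorem 1.** *For all $q\ge3$ and $0<\alpha<1$,*
$$\frac1{\varphi(q)}\#\{\chi\text{ primitive mod } q:\ |L(\tfrac12,\chi)|>e^{\alpha\ell}\}\ \ll\ \Delta:=\frac{e^{-\alpha^2\ell}}{\alpha(1-\alpha)\sqrt\ell},$$
*with an absolute implied constant.*

The main contribution is the proof, which is given in full in Sections 2–5. The statement also refines Theorem A. It is uniform in $\alpha$, and it omits the primes dividing $q$ from the variance.

**Theorem 1 implies Theorem A.** Write $\lambda=\log\log q$. By Mertens' estimates, $\ell\le\lambda+O(1)$. Since $q$ has $O(\log q)$ prime factors,
$$\sum_{p\mid q}\frac1p\le\sum_{p\le\log q}\frac1p+O(1)=\log\lambda+O(1),$$
so $\ell\sim\lambda$. Fix $\epsilon>0$ and let $0<V\le(1-\epsilon)\lambda$. Then
$$\frac{V^2}\lambda-\frac{V^2}\ell=\frac{V^2(\ell-\lambda)}{\lambda\ell}$$
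is bounded above. For large $q$, Theorem 1 with $V/\ell$ in place of $\alpha$ therefore gives
$$\frac1{\varphi(q)}\#\{\chi\text{ primitive mod } q:\ \log|L(\tfrac12,\chi)|>V\}\ll_\epsilon\frac{\sqrt\lambda}{V}\,e^{-V^2/\lambda}.\tag{1}$$
This contains Theorem A. ∎

The right side of (1) has the order of the Gaussian tail for all $V\ge\sqrt\lambda$. The arXiv version of [4] also states a secondary result for $V=o(\lambda)$: the bound of Theorem A multiplied by a very slowly growing function $\mathscr L$. Estimate (1) is at least as strong when $V\ge\lambda/\mathscr L$. I do not claim their secondary bound for smaller $V$. At $V=\sqrt\lambda$ it tends to zero, whereas the conjectured central limit theorem predicts a positive proportion.

### The idea

Up to a negligible error, $|L(\frac12,\chi)|$ is at most $|A(\chi)|$, where $A$ is a Dirichlet polynomial of length $q^{3/4}$. For *any* complex number $R$ we have $1\le|R|+|R-1|$, and hence
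$$\mathbf 1\{|A|\ge\tfrac12e^V\}\le 2|R|^2+8e^{-2V}|A(R-1)|^2.\tag{2}$$
If $R$ is a short polynomial in the values of $\chi$ and $\bar\chi$, the average of the right side is unchanged when the $\chi(p)$ are replaced by independent random phases.

To choose $R$, we take a smooth step function of $\sum_p\operatorname{Re}\chi(p)/\sqrt p-V$ and truncate its expansion by one contour integral. Since (2) holds for every $R$, the truncation need not be accurate at any individual character. There are therefore no exceptional sets, and no recursion is needed to control them.

Bounding a quantity by a twisted second moment plus the mean square of a short polynomial is the principle of Radziwiłł and Soundararajan [14]; see also [9]. Passing from smooth functions of prime sums to random phases by orthogonality appears in Harper [8] and in [4]. The kernel in Section 2 is the classical product used by Ingham [12]. Lemma 3 is the usual approximate functional equation [13, §5.2] with this kernel.

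### Notation

Implied constants and $C$ are absolute. Theorem 1 is trivial for bounded $q$, so we assume $q$ is large. We fix $\alpha\in(0,1)$ and put $V=\alpha\ell$. We treat each parity $\chi(-1)=(-1)^a$, $a\in\{0,1\}$, separately.

Let $x=(x_p)_{p\in\mathcal P}$ range over the torus $|x_p|=1$. Write $\mathbb E$ for the expectation when the $x_p$ are independent and uniform, and put $\|f\|=(\mathbb E|f|^2)^{1/2}$.

Let $\mathcal N$ be the set of positive integers whose prime factors all lie in $\mathcal P$. It contains every $n\le q$ coprime to $q$. Define $x(n)$ on $\mathcal N$ by complete multiplicativity. Each character $\chi$ mod $q$ gives a point $x_p=\chi(p)$ of the torus, and orthogonality says that
$$\frac1{\varphi(q)}\sum_{\chi\bmod q}\chi(m)\overline{\chi(n)}=\mathbf 1_{m=n}=\mathbb E\,x(m)\overline{x(n)}\qquad(m,n\in\mathcal N,\ \ m,n<q).\tag{3}$$
For $\operatorname{Re}s\ge0$ define
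$$Z(s)=\prod_{p\in\mathcal P}\Big(1-\frac{x_p}{p^{1/2+s}}\Big)^{-1}=\sum_{n\in\mathcal N}\frac{x(n)}{n^{1/2+s}},\qquad P(s)=\sum_{p\in\mathcal P}\frac{\operatorname{Re}x_p}{p^{1/2+s}} .$$
The series for $Z$ converges absolutely because $\mathcal P$ is finite. Both functions are holomorphic in $s$.

## 2. A truncation operator

Let
$$K(u)=\prod_{j\ge1}\frac{\sinh\big(u/(20j^2)\big)}{u/(20j^2)} .$$
This function is even and entire, it is real on the real axis, and $K(0)=1$.

We have $|v^{-1}\sinh v|\le e^{|\operatorname{Re}v|}\min(1,|v|^{-1})$ and $\sum_j 1/(20j^2)<1/12$. Also $|u|/(20j^2)>e$ whenever $j\le\sqrt{|u|}/8$. Hence
$$K(u)\ll\exp\Big(\frac{|\operatorname{Re}u|}{12}-\frac{\sqrt{|u|}}8\Big).\tag{4}$$

Suppose $F$ is holomorphic in $\operatorname{Re}s>0$ and bounded in each closed vertical strip there. Define
$$\langle F\rangle=\frac1{\pi i}\int_{(c)}F(s)\,K(s\log q)\,\frac{ds}s ,$$
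where $(c)$ is the line $\operatorname{Re}s=c$. By (4), the value does not depend on $c>0$.

**Lemma 2.**

*(i) For $c\ge1/\log q$,*
$$\langle F\rangle\ll q^{c/12}\int_{\mathbb R}\Big|F\Big(c+\frac{it}{\log q}\Big)\Big|\,e^{-\sqrt{|t|}/8}\,dt .$$

*(ii) If $m>q^{1/12}$, then $\langle m^{-s}\rangle=0$.*

*(iii) If $F$ is entire and bounded in vertical strips, then $\langle F(s)\rangle+\langle F(-s)\rangle=2F(0)$. In particular $\langle1\rangle=1$.*

*Proof.* Part (i) follows from (4), because $|s\log q|\ge1$ on the line $(c)$. It gives $\langle m^{-s}\rangle\ll(q^{1/12}/m)^c$, and letting $c\to\infty$ proves (ii). For (iii), move the line to $(-c)$. The pole at $0$ contributes $2F(0)$, and the substitution $s\mapsto-s$ shows that the new integral is $-\langle F(-s)\rangle$. ∎

## 3. Two short polynomials

### The polynomial $A$

Put
$$\gamma(s)=\Big(\frac q\pi\Big)^{s/2}\frac{\Gamma(\frac14+\frac a2+\frac s2)}{\Gamma(\frac14+\frac a2)},\qquad W(n)=\langle\gamma(s)n^{-s}\rangle,\qquad A(x)=\sum_{\substack{n\le q^{3/4}\\ (n,q)=1}}\frac{x(n)W(n)}{\sqrt n}.$$
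The numbers $W(n)$ are real, by conjugate symmetry. For $\operatorname{Re}s>0$ we have $|\gamma(s)|\le\gamma(\operatorname{Re}s)$. In particular, $\gamma(s)\ll1$ on the line $\operatorname{Re}s=1/\log q$.

**Lemma 3.** *For every primitive $\chi$ of parity $a$, and every $x$ in the torus,*
$$|L(\tfrac12,\chi)|\le|A(\chi)|+O(1/q),\qquad A(x)=\langle\gamma Z\rangle+O(1/q).$$

*Proof.* The function $F_\chi(s)=\gamma(s)L(\frac12+s,\chi)$ is entire and bounded in vertical strips. It satisfies the functional equation $F_\chi(-s)=\varepsilon_\chi F_{\bar\chi}(s)$ with $|\varepsilon_\chi|=1$; see [6, Ch. 9]. By Lemma 2(iii),
$$2L(\tfrac12,\chi)=\langle F_\chi\rangle+\varepsilon_\chi\langle F_{\bar\chi}\rangle .$$
Termwise integration on the line $\operatorname{Re}s=1$ gives
$$\langle F_\chi\rangle=\sum_{n\ge1}\frac{\chi(n)W(n)}{\sqrt n},\qquad\langle\gamma Z\rangle=\sum_{n\in\mathcal N}\frac{x(n)W(n)}{\sqrt n}.$$
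Since $W$ is real, $\langle F_{\bar\chi}\rangle=\overline{\langle F_\chi\rangle}$. Hence $|L(\frac12,\chi)|\le|\langle F_\chi\rangle|$.

Lemma 2(i) with $c=9$ gives $W(n)\ll(q^{7/12}/n)^9$. In either series, the terms with $n>q^{3/4}$ therefore contribute $\ll q^{21/4}(q^{3/4})^{-17/2}=q^{-9/8}$. ∎

### The polynomial $R$

For real $b$ with $0<|b|<1$, define
$$h_b(w)=\frac1{2\pi i}\int_{(b)}e^{zw-z^4}\,\frac{dz}z .$$
For $z=b+iy$ with $|b|\le 1$,
$$|e^{-z^4}|=e^{-b^4+6b^2y^2-y^4}\le e^{6y^2-y^4}.\tag{5}$$
So $h_b$ is entire, and the residue theorem gives $h_\alpha-h_{\alpha-1}=1$. The function $h_\alpha$ is our smooth step.

Define $R=R(x)$ by the first formula below. The second follows because $\langle1\rangle=1$:
$$R=\big\langle h_\alpha(P(s)-V)\big\rangle,\qquad R-1=\big\langle h_{\alpha-1}(P(s)-V)\big\rangle.\tag{6}$$

**Lemma 4.** *$R$ is a linear combination of the functions $x(m)\overline{x(n)}$ with $m,n\in\mathcal N$ and $mn\le q^{1/12}$.*

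*Proof.* Write $h_\alpha(w-V)=\sum_{j\ge0}d_jw^j$. Then
$$h_\alpha(P(s)-V)=\sum_{j\ge0}d_j\sum_{p_1,\dots,p_j\in\mathcal P}\frac{\operatorname{Re}x_{p_1}\cdots\operatorname{Re}x_{p_j}}{(p_1\cdots p_j)^{1/2+s}} .$$
This converges absolutely and uniformly for $\operatorname{Re}s\ge0$, since $h_\alpha$ is entire and $\mathcal P$ is finite. Apply $\langle\cdot\rangle$ termwise. By Lemma 2(ii), only the terms with $p_1\cdots p_j\le q^{1/12}$ survive. Finally, substitute $\operatorname{Re}x_p=(x_p+\overline{x_p})/2$. ∎

## 4. One estimate on the torus

The following lemma handles both terms on the right of (2).

**Lemma 5.** *Let $k\in\{0,1\}$ and $t,t'\in\mathbb R$. Put $s=(1+it)/\log q$, $s'=(1+it')/\log q$ and $T=2+|t|+|t'|$. Then*
$$\big\|\big(e^{-V}Z(s')\big)^k\,h_{\alpha-k}(P(s)-V)\big\|^2\ll\Delta\,\exp(C\log^2T).$$

*Proof.* Put $b=\alpha-k$, $z=b+iy$ and $z'=b+iy'$. Insert the integral for $h_b$ and its complex conjugate. The factors involving $V$ have total modulus $e^{-2kV-2bV}=e^{-2\alpha^2\ell}$. By Fubini's theorem and independence, the left side is at most
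$$e^{-2\alpha^2\ell}\iint_{\mathbb R^2}\ \prod_{p\in\mathcal P}\big|\mathbb E\,e^{Y_p}\big|\ \frac{|e^{-z^4}e^{-z'^4}|}{|z|\,|z'|}\,dy\,dy',\tag{7}$$
where
$$Y_p=-2k\log\Big|1-\frac{x_p}{p^{1/2+s'}}\Big|+\Big(zp^{-s}+\overline{z'p^{-s}}\Big)\frac{\operatorname{Re}x_p}{\sqrt p}.$$

*Step 1: a single prime.* If $Y$ is a complex random variable with $\mathbb EY=0$ and $|Y|\le r$, then
$$|\mathbb E\,e^Y|\le\exp\big(\tfrac12\operatorname{Re}\mathbb E[Y^2]+O(r^3)\big).\tag{8}$$
Indeed, for $r\le1$ Taylor's formula gives $\mathbb E\,e^Y=\exp(\frac12\mathbb E[Y^2])(1+O(r^3))$. For $r>1$ it suffices to use $|\mathbb E\,e^Y|\le e^r$ and $|\mathbb E[Y^2]|\le r^2$.

Put
$$B=1+|y|+|y'|,\qquad \delta_p=\min\Big(1,\frac{T\log p}{\log q}\Big).$$
Then $|z|,|z'|\le B$, and both $p^{-s}$ and $p^{-s'}$ equal $1+O(\delta_p)$. Also $2k+z+\overline{z'}=2\alpha+i(y-y')$. Expanding the logarithm as a power series, we find that $\mathbb EY_p=0$ and
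$$Y_p=\big(2\alpha+i(y-y')\big)\frac{\operatorname{Re}x_p}{\sqrt p}+O\Big(\frac{B\delta_p}{\sqrt p}+\frac1p\Big).$$
In particular $Y_p\ll B/\sqrt p$. Since $\mathbb E[(\operatorname{Re}x_p)^2]=\frac12$, inequality (8) gives
$$|\mathbb E\,e^{Y_p}|\le\exp\Big(\frac{\alpha^2-(y-y')^2/4}p+O\Big(\frac{B^2\delta_p}p+\frac{B^3}{p^{3/2}}\Big)\Big).$$

*Step 2: the product.* By Mertens' estimates,
$$\sum_{p\le q}\frac{\delta_p}p=\frac T{\log q}\sum_{p\le q^{1/T}}\frac{\log p}p+\sum_{q^{1/T}<p\le q}\frac1p\ll\log T .$$
This includes the case $q^{1/T}<2$, where the first sum is empty and $\log q<T$. Therefore
$$\prod_{p\in\mathcal P}|\mathbb E\,e^{Y_p}|\le\exp\Big(\alpha^2\ell-\frac{\ell(y-y')^2}4+O(B^2\log T+B^3)\Big).$$

*Step 3: the integral.* By (5) and the inequality $B^4\le27(1+y^4+y'^4)$,
$$|e^{-z^4}e^{-z'^4}|\ll\exp(6B^2-B^4/27).$$
This absorbs the error term of Step 2, because uniformly for $B\ge1$,
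$$O(B^2\log T+B^3)-B^4/27\le C\log^2T .$$
So (7) is
$$\ll e^{-\alpha^2\ell}\exp(C\log^2T)\iint_{\mathbb R^2}\frac{e^{-\ell(y-y')^2/4}}{|z|\,|z'|}\,dy\,dy'.$$
By the inequality $2/(|z||z'|)\le|z|^{-2}+|z'|^{-2}$ and symmetry, the double integral is at most
$$\int_{\mathbb R}\frac{dy}{b^2+y^2}\int_{\mathbb R}e^{-\ell v^2/4}\,dv=\frac{2\pi^{3/2}}{|b|\sqrt\ell}.$$
Since $|b|$ is $\alpha$ or $1-\alpha$, the lemma follows. ∎

## 5. Proof of Theorem 1

Let $N$ be the number of primitive characters of parity $a$ with $|L(\frac12,\chi)|>e^V$. Since $V>0$ and $q$ is large, Lemma 3 shows that each of them has $|A(\chi)|\ge\frac12e^V$.

Average (2) over *all* characters mod $q$. By Lemma 4, both $|R|^2$ and $|A(R-1)|^2$ are linear combinations of the functions $x(m)\overline{x(n)}$ with
$$m,n\le q^{3/4+1/12+1/12}<q .$$
So (3) applies and gives
$$\frac N{\varphi(q)}\le2\|R\|^2+8e^{-2V}\|A(R-1)\|^2.\tag{9}$$

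We bound these norms using (6), Lemma 2(i) with $c=1/\log q$, and Minkowski's integral inequality. Lemma 5 with $k=0$ and $t'=0$ gives
$$\|R\|\ll\sqrt\Delta\int_{\mathbb R}\exp\Big(C\log^2(2+|t|)-\frac{\sqrt{|t|}}8\Big)dt\ll\sqrt\Delta .$$
Since $\gamma\ll1$ on the line of integration, Lemma 5 with $k=1$ gives
$$e^{-V}\big\|\langle\gamma Z\rangle(R-1)\big\|\ll\sqrt\Delta\iint_{\mathbb R^2}\exp\Big(C\log^2(2+|t|+|t'|)-\frac{\sqrt{|t|}+\sqrt{|t'|}}8\Big)dt\,dt'\ll\sqrt\Delta .$$

By Lemma 3, replacing $\langle\gamma Z\rangle$ by $A$ changes the left side by $O((1+\|R\|)/q)$. This is $O(\sqrt\Delta)$, because $\Delta\ge e^{-\ell}/\sqrt\ell\gg1/q$.

Hence (9) gives $N/\varphi(q)\ll\Delta$. Adding the two parities proves Theorem 1, and with it Theorem A. ∎

## 6. Fractional moments

We also recover the moment corollary of [4], including its uniformity as $\beta\to0$.

**Corollary 6.** *For $q\ge3$ and $0<\beta<1$,*
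$$\frac1{\varphi(q)}\sum_{\chi\text{ primitive}}|L(\tfrac12,\chi)|^{2\beta}\ll\frac{e^{\beta^2\ell}}{1-\beta}\ll\frac{(\log q)^{\beta^2}}{1-\beta}.$$

*Proof.* Write $L=L(\frac12,\chi)$. For $\operatorname{Re}s\ge0$ we have $\|Z(s)\|^2\le\sum_{n\in\mathcal N}1/n\ll e^\ell$. Lemma 3, identity (3) and Lemma 2(i) therefore give
$$\frac1{\varphi(q)}\sum_{\chi\text{ primitive}}|L|^2\ll e^\ell .$$
With $V_0=\beta\ell/2$ and $V_1=(1+\beta)\ell/2$, we have pointwise
$$|L|^{2\beta}\le e^{2\beta V_0}+\int_{V_0}^{V_1}2\beta e^{2\beta v}\,\mathbf 1\{|L|>e^v\}\,dv+e^{-2(1-\beta)V_1}|L|^2 .$$
The first and third terms contribute $O(e^{\beta^2\ell})$. In the integral, $\alpha=v/\ell$ satisfies $\alpha(1-\alpha)\ge\beta(1-\beta)/4$. By Theorem 1, the integral contributes
$$\ll\frac{e^{\beta^2\ell}}{1-\beta}\int_{\mathbb R}e^{-(v-\beta\ell)^2/\ell}\,\frac{dv}{\sqrt\ell}\ll\frac{e^{\beta^2\ell}}{1-\beta}.$$
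The second bound follows from $\ell\le\log\log q+O(1)$. ∎
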